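\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{B}

\begin{document}

\title{A short existence proof for time-dependent\\ superquadratic mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gomes, Pimentel and
S\'anchez-Morgado on smooth solutions of time-dependent mean-field games
with a superquadratic Hamiltonian and a power coupling. The proof rests on
two inequalities between sup norms. Duhamel's formula bounds the density by
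a power of the gradient of the value function, and the maximum principle
bounds this gradient by the square root of the coupling. The two
inequalities close exactly under the original condition on the exponents.
We need neither the adjoint method, the iteration of $L^p$ norms and the
computer algebra of the first proof, nor the nonlinear maximal regularity
theory of the later ones.
\end{abstract}

\section{Introduction}

Mean-field games, which go back to Lasry and Lions \cite{ll2,ll3} and to
Huang, Malham\'e and Caines \cite{HMC}, describe equilibria in large
populations of competing agents. They couple a Hamilton-Jacobi equation for
the value function $u$ with a Fokker-Planck equation for the density $m$ of
the population.

We study the system
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(x,Du)=\Delta u+m^\alpha\\
m_t-\div(D_pH(x,Du)\,m)=\Delta m
\end{cases}
\end{equation}
on $Q=\Tt^d\times[0,T]$, where $\Tt^d=\Rr^d/\mathbb{Z}^d$ and $T>0$ is
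arbitrary, together with
\begin{equation}\label{data}
u(x,T)=u_T(x),\qquad m(x,0)=m_0(x).
\end{equation}
The example to keep in mind is
\[
H(x,p)=a(x)(1+|p|^2)^{\frac{2+\mu}{2}}+V(x),
\]
with $a$ and $V$ smooth and positive. It is superquadratic when $\mu>0$.

Weak solutions of such systems exist in great generality
\cite{ll2,Por,CGPT}. Smooth solutions were obtained in \cite{CLLP} for
purely quadratic Hamiltonians and in \cite{GPSsub} for subquadratic ones.
Gomes, Pimentel and S\'anchez-Morgado \cite[Theorem 1.1]{GPS} proved that
they also exist when
\[
0<\mu<1,\qquad 0<\alpha<\frac{2}{d(1+\mu)-2}.
\]
Their argument mollifies the coupling, raises the integrability of $m$ by an
iteration, and estimates $Du$ by the nonlinear adjoint method \cite{Evans}.
It ends with a system of constraints on several interpolation parameters,
whose solvability is checked with symbolic software. Cirant and Goffi
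\cite[Theorem 1.4]{CG} reached the same bound on $\alpha$ for every
$\mu\geq0$. They deduce it from maximal $L^q$-regularity for Hamilton-Jacobi
equations, which they prove by combining H\"older estimates, obtained by
duality, with interpolation and Calder\'on-Zygmund theory. That regularity
theory was sharpened by blow-up and Liouville arguments in \cite{Cirant,KZ}.
As the survey \cite{Goffi} points out, \cite{CG} and \cite{Cirant} together
give a larger range of $\alpha$, which we do not recover here.

All these proofs estimate the Hamilton-Jacobi equation in terms of an
integral norm of $m^\alpha$, and this is their hardest step. Our observation
is that the theorem of \cite{GPS} needs only the much easier bound
\begin{equation}\label{sqrt}
\|Du\|_\infty\leq C(1+\|m^\alpha\|_\infty)^{1/2},
\end{equation}
which follows from the maximum principle once $u$ is bounded. This leads to
a short proof of the following statement.

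\begin{teo}\label{main}
Under Assumptions B\ref{b1}-B\ref{b5} of Section \ref{sec:ass}, the problem
\eqref{mfg}-\eqref{data} has a solution $u,m\in C^\infty(Q)$ with $m>0$.
\end{teo}

Our assumptions follow from those of \cite{GPS}, as we check in Section
\ref{sec:ass}, so Theorem \ref{main} contains \cite[Theorem 1.1]{GPS}. Like
those of \cite{CG}, they allow any $\mu\geq0$. If $H$ is convex in $p$, the
solution is unique by the monotonicity argument of \cite{ll2,ll3}.

The individual tools are classical, and our contribution is the way they are
combined. The plan of playing two polynomial estimates against each other,
and the use of the heat kernel to bound $u$, come from \cite{GPS}. Our only
integral estimate merges the first- and second-order estimates of Lasry and
Lions, see \cite{ll3,GPSsub}. We prove \eqref{sqrt} by doubling a variable,
a method due to Kruzhkov \cite{Kru} and to Ishii and Lions \cite{IL}; closely
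related Lipschitz bounds appear in \cite{Ter,PP,LN}. The logarithmic change
of unknown that handles the dependence of $H$ on $x$ is borrowed from the
weak Bernstein method \cite{Barles,BS}. The short-time absorption argument
for $m$ and the final fixed-point argument are standard devices.

\section{Assumptions and structure of the proof}

In this section we list the hypotheses, recall the textbook facts that we
use, and state the a priori estimates. We then derive Theorem \ref{main}
from these estimates.

\subsection{Assumptions}\label{sec:ass}

Write $\hat L(x,p)=p\cdot D_pH(x,p)-H(x,p)$. Below, $c_0$ and $C_0$ are
positive constants, and the inequalities hold on all of $\Tt^d\times\Rr^d$.

\begin{Assumption}\label{b1}
The functions $H$, $u_T$ and $m_0$ are $C^\infty$, with $H\geq0$ and $m_0>0$.
\end{Assumption}

\begin{Assumption}\label{b2}
$\hat L\geq c_0H-C_0$.
\end{Assumption}

\begin{Assumption}\label{b3}
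$|D_xH|\leq C_0H$ and, for all symmetric matrices $M$,
\[
\Delta_xH+2\tr(D^2_{px}H\,M)+\tr(D^2_{pp}H\,M^2)\geq-C_0H.
\]
\end{Assumption}

\begin{Assumption}\label{b4}
$|D_pH|\leq C_0(1+|p|)^{1+\mu}$ for some $\mu\geq0$.
\end{Assumption}

\begin{Assumption}\label{b5}
$d\geq2$, $\alpha>0$ and $\alpha\,\big(d(1+\mu)-2\big)<2$.
\end{Assumption}

Each of these follows from the hypotheses A1-A10 of \cite{GPS}, which
include $H\geq1$. Indeed, B\ref{b1} is contained in A1, A2 and A6, and
B\ref{b2} is A3. Hypothesis A5 gives $|D_xH|,|D^2_{xx}H|\leq CH$ and
\[
\tr(D^2_{px}H\,M)\leq\delta\tr(D^2_{pp}H\,M^2)+C_\delta H;
\]
taking $\delta=\frac12$ and replacing $M$ by $-M$, we get B\ref{b3}. The
bounds $H\leq C(1+|p|)^{2+\mu}$ and $|D_pH|^2\leq C|p|^\mu H+C$ of A7 and A8
give B\ref{b4}. Finally, A4 and A10 say that the coupling is $m^\alpha$ with
$0<\alpha<2/(d(1+\mu)-2)$. As $\mu<1$ there, this forces $d\geq2$, and
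B\ref{b5} follows. We do not use A9.

We set $\Lambda=C_0/c_0$. By B\ref{b5}, we can fix a real number
$n\in(d,d+2)$ so close to $d$ that
\begin{equation}\label{n}
\frac{\alpha n(1+\mu)}{2}<1+\alpha.
\end{equation}
A \emph{smooth solution} is a pair $u,m\in C^\infty(Q)$ with $m>0$ that
satisfies \eqref{mfg}-\eqref{data}. We abbreviate $m(\cdot,t)$ to $m(t)$, and
likewise for other functions. The letter $C$ denotes constants that depend
only on $d,n,T,\alpha,\mu,c_0,C_0$ and on an upper bound for the $C^2$ norms
of $u_T$ and $m_0$.

\subsection{Classical tools}

Besides Sobolev's inequality and the maximum principle, we use only the
following facts.

The heat semigroup $P_t=e^{t\Delta}$ on $\Tt^d$ is a convolution with a
probability density. For $0<t\leq T$ and $q\geq1$,
\begin{equation}\label{heat}
\|P_t\phi\|_\infty\leq Ct^{-\frac{d}{2q}}\|\phi\|_{L^q(\Tt^d)},\qquad
\|DP_t\phi\|_\infty\leq Ct^{-\frac12}\|\phi\|_\infty.
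\end{equation}

For non-integer $\ell>0$, let $\Cc^\ell$ be the parabolic H\"older space
$C^{\ell,\ell/2}(Q)$. The solution operators of the forward and backward
heat equations,
\[
Sh(t)=\int_0^tP_{t-s}h(s)\,ds,\qquad S^*h(t)=\int_t^TP_{s-t}h(s)\,ds,
\]
are bounded maps
\begin{equation}\label{schauder}
C(Q)\to\Cc^{1+\sigma}\quad(0<\sigma<1),\qquad \Cc^\ell\to\Cc^{\ell+2};
\end{equation}
see \cite[Chapter IV, \S5 and \S9]{LSU}.

Lastly, we recall the Leray-Schauder theorem \cite[Theorem 11.6]{GT}. Let
$X$ be a Banach space, and let $\Phi:X\times[0,1]\to X$ be continuous and
compact, with $\Phi(\cdot,0)=0$. If the fixed points of the maps
$\Phi(\cdot,\lambda)$, $0\leq\lambda\leq1$, form a bounded set, then
$\Phi(\cdot,1)$ has a fixed point.

\subsection{Outline of the proof}

The first estimate controls the density by the gradient of the value
function. It is proved in Section \ref{sec:fp}, using the integral estimate
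of Section \ref{sec:el}.

\begin{teo}\label{thm:fp}
Under B\ref{b1}-B\ref{b5}, every smooth solution satisfies
\[
\|m\|_\infty^{1+\alpha}\leq C(1+\|Du\|_\infty)^{n(1+\mu)}.
\]
\end{teo}

The same integral estimate bounds $u$, as shown in Section \ref{sec:hj}.

\begin{Lemma}\label{lem:u}
Under B\ref{b1}-B\ref{b5}, every smooth solution satisfies
$\|u\|_\infty\leq C$.
\end{Lemma}

The next result, proved in Section \ref{sec:dbl}, concerns the
Hamilton-Jacobi equation alone. With Lemma \ref{lem:u}, it gives
\eqref{sqrt}.

\begin{teo}\label{thm:grad}
Assume B\ref{b1}-B\ref{b3}. Let $u\in C^\infty(Q)$ solve
$-u_t+H(x,Du)=\Delta u+f$, where $f\geq0$, with $u(T)=u_T$ and
$\|u\|_\infty\leq R$. Then
\[
\|Du\|_\infty\leq C_R(1+\|f\|_\infty)^{1/2},
\]
where $C_R$ depends only on $R,d,c_0,C_0$ and an upper bound for
$\|Du_T\|_\infty$.
\end{teo}

In Section \ref{sec:lip} we substitute one estimate into the other and
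obtain the a priori bound.

\begin{teo}\label{thm:apriori}
Under B\ref{b1}-B\ref{b5}, every smooth solution satisfies
\[
\|Du\|_\infty+\|m\|_\infty\leq C.
\]
\end{teo}

Existence follows from this bound and the theory of the heat equation.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=C(Q;\Rr^d\times\Rr)$. Given $(p,\rho)\in X$ and $\lambda\in[0,1]$,
define first $m$ and then $u$ by
\begin{equation}\label{fix}
\begin{aligned}
m&=\lambda P_tm_0+\lambda\div S\big(\rho\,D_pH(x,p)\big),\\
u&=\lambda P_{T-t}u_T+S^*\big(|m|^\alpha-\lambda H(x,p)\big),
\end{aligned}
\end{equation}
and set $\Phi(p,\rho,\lambda)=(Du,m)$. Clearly $\Phi(\cdot,0)=0$. By
\eqref{schauder}, $\Phi$ is continuous and sends bounded sets to bounded
subsets of $\Cc^{1/2}$. Hence it is compact.

Consider a fixed point $(p,\rho)=(Du,m)$ with $\lambda>0$. The functions
$Du$, $m$ and $|m|^\alpha$ lie in $\Cc^\sigma$ for some $\sigma\in(0,1)$. By
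\eqref{schauder} and \eqref{fix}, $u\in\Cc^{2+\sigma}$ and
$m\in\Cc^{1+\sigma}$. Then $mD_pH(x,Du)\in\Cc^{1+\sigma}$, so
$m\in\Cc^{2+\sigma}$. Thus, with $b=\lambda D_pH(x,Du)$, the function $m$ is
a classical solution of
\[
m_t-\Delta m-b\cdot Dm-(\div b)m=0,
\]
and the maximum principle gives
$m\geq\lambda e^{-T\|\div b\|_\infty}\min m_0>0$. In particular,
$z\mapsto|z|^\alpha$ is smooth on the range of $m$. Therefore, by
\eqref{schauder} and \eqref{fix}, if $Du,m\in\Cc^\ell$, then
$u\in\Cc^{\ell+2}$ and $m\in\Cc^{\ell+1}$. By induction, $(u,m)$ is a smooth
solution of \eqref{mfg}-\eqref{data} for the data
$(\lambda H,\lambda u_T,\lambda m_0)$.

These data satisfy B\ref{b1}-B\ref{b5} with the same $c_0$, $C_0$ and $\mu$,
and the $C^2$ norms of $\lambda u_T$ and $\lambda m_0$ do not exceed those of
$u_T$ and $m_0$. So Theorem \ref{thm:apriori} bounds the fixed points in $X$,
uniformly in $\lambda$. The Leray-Schauder theorem provides a fixed point for
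$\lambda=1$, and we have just seen that it yields a smooth solution.
\end{proof}

It remains to prove the four estimates. Except in Section \ref{sec:dbl}, we
assume B\ref{b1}-B\ref{b5}, let $(u,m)$ be a smooth solution, and write
$b=D_pH(x,Du)$.

\section{Elementary estimates}\label{sec:el}

We begin with pointwise bounds for $u$.

\begin{Lemma}\label{lem:two}
For $0\leq t\leq T$,
\[
-C\leq u(t)\leq C+\int_t^TP_{s-t}\big(m^\alpha(s)\big)\,ds.
\]
\end{Lemma}

\begin{proof}
The upper bound follows from Duhamel's formula and $H\geq0$. Taking $p=0$ in
B\ref{b2} gives $H(x,0)\leq C_0$. Hence, at a minimum point of $u(t)$, the
equation yields $u_t\leq C_0$. Consequently, $u+(C_0+1)(T-t)$ can attain its
minimum over $Q$ only at $t=T$. This is the lower bound.
\end{proof}

A single computation gives the parts of the first- and second-order
estimates that we need.

\begin{Proposition}\label{prop:int}
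We have
\[
\int_0^T\!\!\int_{\Tt^d}
\Big(m^{1+\alpha}+\big|Dm^{\frac{1+\alpha}{2}}\big|^2\Big)\,dx\,dt\leq C.
\]
\end{Proposition}

\begin{proof}
Let $\Ll=-\partial_t-\Delta+b\cdot D$, and evaluate $H$, $\hat L$ and the
derivatives of $H$ at $(x,Du)$. The first equation in \eqref{mfg} reads
$\Ll u=m^\alpha+\hat L$. Applying $\Delta$ to that equation of \eqref{mfg}
and using B\ref{b3}, we find
\begin{align*}
\Ll\Delta u
&=\Delta(m^\alpha)-\Delta_xH-2\tr(D^2_{px}H\,D^2u)
-\tr\big(D^2_{pp}H\,(D^2u)^2\big)\\
&\leq\Delta(m^\alpha)+C_0H.
\end{align*}
By B\ref{b2}, $\Lambda\hat L-C_0H\geq-\Lambda C_0$. Hence
$w=\Lambda u-\Delta u$ satisfies
\[
\Ll w\geq\Lambda m^\alpha-\Delta(m^\alpha)-\Lambda C_0.
\]
The second equation in \eqref{mfg} shows that $\int_{\Tt^d}m$ is constant in
time and that $\frac{d}{dt}\int_{\Tt^d}wm=-\int_{\Tt^d}m\,\Ll w$. Therefore,
\begin{align*}
\int_Q\big(\Lambda m^{1+\alpha}+\alpha m^{\alpha-1}|Dm|^2\big)
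&\leq C+\int_{\Tt^d}w(0)\,m_0-\int_{\Tt^d}w(T)\,m(T)\\
&\leq C+\int_{\Tt^d}u(0)\,(\Lambda m_0-\Delta m_0)\\
&\leq C+C\int_Qm^\alpha.
\end{align*}
In the second line we used $|w(T)|\leq C$. In the third we used
$\|u(0)\|_{L^1(\Tt^d)}\leq C+\int_Qm^\alpha$, which follows from Lemma
\ref{lem:two}. By Young's inequality, the last term is at most
$C+\frac\Lambda2\int_Qm^{1+\alpha}$, and so it can be absorbed on the left.
\end{proof}

We use Proposition \ref{prop:int} only through the following consequence.

\begin{Corollary}\label{cor:heat}
There is a function $E\geq0$ with $\int_0^TE(s)\,ds\leq C$ such that
\[
\big\|P_r\big(m^{1+\alpha}(s)\big)\big\|_\infty\leq r^{1-\frac n2}E(s)
\qquad\text{for }0<r\leq T,\ 0\leq s\leq T.
\]
\end{Corollary}

\begin{proof}
Let $q=d/(n-2)$. Since $2\leq d<n<d+2$, we have $1<q<\infty$ and $q(d-2)<d$,
so $H^1(\Tt^d)$ embeds in $L^{2q}(\Tt^d)$. As $\frac{d}{2q}=\frac n2-1$, the
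first bound in \eqref{heat} gives the stated inequality with
\[
E(s)=C\big\|m^{1+\alpha}(s)\big\|_{L^q(\Tt^d)}
\leq C\big\|m^{\frac{1+\alpha}{2}}(s)\big\|_{H^1(\Tt^d)}^2.
\]
Proposition \ref{prop:int} bounds the integral of $E$.
\end{proof}

\section{Bounds for the Fokker-Planck equation}\label{sec:fp}

Over times short compared with $\|b\|_\infty^{-2}$, the drift has little
effect, and $m$ may be compared with a solution of the heat equation.

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Let $m$ attain its maximum $\bar m=\|m\|_\infty$ at time $t$. For
$0\leq s\leq t$, Duhamel's formula
\[
m(t)=P_{t-s}m(s)+\int_s^t\div P_{t-r}\big(b(r)m(r)\big)\,dr
\]
and the second bound in \eqref{heat} give
\[
\bar m\leq\|P_{t-s}m(s)\|_\infty+C_1\sqrt{t-s}\,\|b\|_\infty\,\bar m,
\]
where $C_1>0$ depends only on $d$ and $T$. Put
$\tau=\big(2C_1(1+\|b\|_\infty)\big)^{-2}$. Then
\[
\bar m\leq2\|P_{t-s}m(s)\|_\infty\qquad\text{whenever }t-s\leq\tau.
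\]
If $t\leq\tau$, we take $s=0$ and get $\bar m\leq2\|m_0\|_\infty$. If
$t>\tau$, Jensen's inequality and Corollary \ref{cor:heat} yield
\[
(t-s)^{\frac n2-1}\,\bar m^{1+\alpha}\leq2^{1+\alpha}E(s)
\qquad\text{for }t-\tau<s<t,
\]
and integration in $s$ gives $\tau^{n/2}\,\bar m^{1+\alpha}\leq C$. In both
cases $\bar m^{1+\alpha}\leq C(1+\|b\|_\infty)^n$, and we conclude by
B\ref{b4}.
\end{proof}

\section{Bounds for the Hamilton-Jacobi equation}\label{sec:hj}

In view of Lemma \ref{lem:two}, it is enough to estimate the heat potential
of $m^\alpha$.

\begin{proof}[Proof of Lemma \ref{lem:u}]
By Jensen's inequality, Corollary \ref{cor:heat} and Young's inequality, for
$t<s\leq T$,
\[
P_{s-t}\big(m^\alpha(s)\big)
\leq\Big((s-t)^{1-\frac n2}E(s)\Big)^{\frac{\alpha}{1+\alpha}}
\leq(s-t)^{-\alpha(\frac n2-1)}+E(s).
\]
Since $\mu\geq0$, \eqref{n} implies $\alpha(\frac n2-1)<1$. Hence the integral
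of the right-hand side over $s\in(t,T)$ is at most $C$.
\end{proof}

\section{Regularity by doubling of variables}\label{sec:dbl}

We compare the increments of $\ln(u+R+1)$ along coordinate lines with a
parabola of fixed height and width $1/K$. Its slope is of order $K$ and its
second derivative is of order $K^2$, which explains the square root in
\eqref{sqrt}.

\begin{proof}[Proof of Theorem \ref{thm:grad}]
The argument has three steps.

\medskip\noindent\textbf{Step 1.}
Let $v=\ln(u+R+1)$ and $\omega=1+\ln(2R+1)$. Then $0\leq v\leq\omega$,
$|Dv(T)|\leq\|Du_T\|_\infty$, and
\begin{equation}\label{eqv}
-v_t-\Delta v-|Dv|^2+F(x,v,Dv)=e^{-v}f,
\end{equation}
where $F(x,z,\xi)=e^{-z}H(x,e^z\xi)\geq0$. We regard all functions as periodic
in $x\in\Rr^d$. For $z\geq0$, B\ref{b2} and B\ref{b3} give
\[
F_z=e^{-z}\hat L(x,e^z\xi)\geq c_0F-C_0,\qquad|D_xF|\leq C_0F.
\]
Suppose that $z'\geq0$ and $z-z'\geq\Lambda|x-y|$. Along the segment from
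$(y,z')$ to $(x,z)$, parametrized by $[0,1]$, the derivative of
$F(\cdot,\cdot,\xi)$ is at least
\[
\big(c_0(z-z')-C_0|x-y|\big)F-C_0(z-z')\geq-C_0(z-z').
\]
For such points, therefore,
\begin{equation}\label{mono}
F(x,z,\xi)-F(y,z',\xi)\geq-C_0(z-z')\qquad\text{for all }\xi\in\Rr^d.
\end{equation}

\medskip\noindent\textbf{Step 2.}
Set
\[
K=\Lambda+\|Du_T\|_\infty+(C_0+\|f\|_\infty)^{1/2},\qquad
\psi(r)=\omega\,(2Kr-K^2r^2).
\]
Then $\psi(0)=0$, $\psi(1/K)=\omega$, $\psi''=-2\omega K^2$, and
$\psi(r)\geq Kr$ on $[0,1/K]$. Fix $i\in\{1,\dots,d\}$. We claim that
\begin{equation}\label{claim}
W(x,y,t):=v(x,t)-v(y,t)-\psi(|x-y|)\leq0
\end{equation}
whenever $0\leq t\leq T$, $|x-y|\leq1/K$, and $x_j=y_j$ for all $j\neq i$.

Dividing \eqref{claim} by $|x-y|$ and letting $y\to x$ from either side gives
$|v_{x_i}|\leq2\omega K$. Hence $|u_{x_i}|\leq2\omega e^\omega K$, so the
claim implies the theorem.

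\medskip\noindent\textbf{Step 3.}
Suppose that the claim fails. By periodicity, $W$ attains a positive maximum
over the set just described, at some point $(x,y,t)$. We have $x\neq y$
because $\psi(0)=0$, and $|x-y|<1/K$ because $\psi(1/K)=\omega$. Moreover,
\[
v(x,t)-v(y,t)>K|x-y|.
\]
By the choice of $K$, this shows that $t<T$ and that \eqref{mono} applies
with $z=v(x,t)$ and $z'=v(y,t)$.

We may thus increase $t$, vary $x_i$ and $y_i$ separately, and vary $x_j$ and
$y_j$ together for $j\neq i$. The first-order conditions give
\[
v_t(x,t)\leq v_t(y,t),\qquad Dv(x,t)=Dv(y,t).
\]
The second-order conditions give
\[
v_{x_ix_i}(x,t)\leq\psi'',\qquad-v_{x_ix_i}(y,t)\leq\psi'',\qquad
v_{x_jx_j}(x,t)\leq v_{x_jx_j}(y,t)\quad(j\neq i),
\]
so that $\Delta v(x,t)-\Delta v(y,t)\leq-4\omega K^2$. Now subtract
\eqref{eqv} at $(y,t)$ from \eqref{eqv} at $(x,t)$. The terms $|Dv|^2$ cancel,
and \eqref{mono} leaves
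\[
4\omega K^2-C_0\,\omega\leq e^{-v(x,t)}f(x,t)-e^{-v(y,t)}f(y,t)
\leq\|f\|_\infty.
\]
This is impossible, since $\omega\geq1$ and $K^2\geq C_0+\|f\|_\infty$.
\end{proof}

\section{Lipschitz regularity}\label{sec:lip}

The condition on $\alpha$ now appears as a comparison of two exponents.

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
By Lemma \ref{lem:u}, Theorem \ref{thm:grad} applies with $f=m^\alpha$ and
$R=C$. This proves \eqref{sqrt}. Inserting \eqref{sqrt} into Theorem
\ref{thm:fp}, we obtain
\[
\|m\|_\infty^{1+\alpha}\leq C\,(1+\|m\|_\infty)^{\frac{\alpha n(1+\mu)}{2}}.
\]
By \eqref{n}, the exponent on the right is smaller than the one on the left.
Hence $\|m\|_\infty\leq C$, and then \eqref{sqrt} gives $\|Du\|_\infty\leq C$.
\end{proof}

\end{document}
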